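\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\C{\mathbb C}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\tree{\mathcal T}
\newcommand\Hecke{\mathcal H}
\newcommand\Gg{\mathfrak G}
\newcommand\Gt{\tilde{\mathfrak G}}
\newcommand\Gb{\overline\Gamma}
\newcommand\Gbb{\overline{\overline\Gamma}}
\DeclareMathOperator\aut{Aut}
\DeclareMathOperator\stab{Stab}
\DeclareMathOperator\rist{Rist}

\begin{document}
\title{On the Quasi-Regular Representations of Some Fractal Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Bartholdi and Grigorchuk
  that decomposes the finite quasi-regular representations of five
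  fractal groups and shows that their Hecke algebras are commutative.

  The proof is a single induction on the level, in which
  representations of the first level stabilizer are told apart by
  their kernels. Of each group it requires only the defining recursion
  and at most two explicit elements. It uses no branch structure and
  no computation of orbits; the double cosets come out as a corollary.

  For the same groups we deduce that the infinite-dimensional
  quasi-regular representations attached to parabolic subgroups are
  irreducible.
\end{abstract}
\maketitle

\section{Introduction}
A group $G$ acting on a rooted tree has a permutation representation
on each level. If $G$ is transitive on the $n$th level, this is the
quasi-regular representation $\rho_{G/P_n}$, where $P_n$ is the
stabilizer of the $n$th vertex of a ray. The intersection $P$ of the
$P_n$ is called a \emph{parabolic} subgroup.

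Laurent Bartholdi and Rostislav Grigorchuk~\cite[Section~9]{bg}
decomposed $\rho_{G/P_n}$ for five fractal groups. Two of them, the
first Grigorchuk group $\Gg$ and its overgroup $\Gt$, act on the tree
of degree $p=2$. The other three, the Fabrykowski--Gupta group
$\Gamma$, a group $\Gb$, and the Gupta--Sidki group $\Gbb$, act on the
tree of degree $p=3$. Their theorem says that $\rho_{G/P_n}$ consists
of the trivial representation and of $p-1$ irreducible representations
of each of the degrees $1,p,\dots,p^{n-1}$, and that no component is
repeated. The Hecke algebra of $(G,P_n)$ is therefore abelian. The
purpose of this note is to give a simpler proof of that theorem.

The original proof treats the groups one by one. In each it finds a
normal subgroup containing a product of $p$ copies of itself,
describes $P$ as an iterated extension (in part with the help of a
computer), and lists the orbits of $P_n$. The decomposition then
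follows by counting dimensions.

Later work gave general methods for the last step. Bachir Bekka,
Pierre de la Harpe and Grigorchuk~\cite[Appendix]{bh} decomposed the
representations of groups that are \emph{two-point homogeneous} on
every level; see also~\cite[Section~6]{kk}. This hypothesis holds for
the two binary groups and fails for the three ternary ones. Daniele
D'Angeli and Alfredo Donno~\cite{dd} verified it for further examples.
The work closest to ours is that of Steffen Kionke~\cite{kionke}. He
decomposed the representations of \emph{locally $2$-transitive}
groups, in which the stabilizer of two distinct vertices of a level is
transitive on the pairs formed by a child of each. He also proved that
the GGS groups of odd prime degree, which include the three ternary
examples, have this property. In all these approaches one must first
establish, on every level, a transitivity statement about pairs of
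vertices.

We do without that step. The candidates for the irreducible components
are visible from the start: they are the eigenspaces of the operator
that adds $1$ to the last letter of a word. On restriction to the
stabilizer of the first level, such a space splits in $p$ pieces, and
these are irreducible by induction. It remains to see that they are
inequivalent, and for this it is enough that their \emph{kernels}
differ. As $p$ is prime, one element that lies in one kernel and not
in another suffices. For $\Gg$ the generators $b=(a,c)$ and $d=(1,b)$
settle all levels, and similarly for $\Gt$. For each ternary group a
single element settles all levels. Nothing else about the subgroups of
the five groups is used, and transitivity on pairs becomes a
consequence of the theorem.

Several ingredients are old. The eigenspaces are the induced
representations appearing in~\cite{kionke}. The passage from a normal
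subgroup to the whole group is the irreducibility criterion of Alfred
Clifford~\cite{clifford} and George Mackey~\cite{mackey}, whose short
proof we include. Multiplying conjugates of a generator so as to
cancel a coordinate is a familiar device in GGS groups; see for
instance~\cite{bg,fz}. What we add is the comparison of kernels, which
lets the induction run without any knowledge of orbits. It relies on
self-similarity and on the degree being prime, neither of which is
assumed in the general theorems of~\cite{bh,kionke}.

Section~\ref{sec:trees} contains the definitions, and
Section~\ref{sec:five} checks them on the five groups. The theorem is
proved in Section~\ref{sec:qr}, along with its consequences for Hecke
algebras, orbits and profinite completions. The last two sections are
complements. Section~\ref{sec:parabolic} proves the irreducibility of
$\rho_{G/P}$ and recalls why $P$ is weakly maximal in a branch group,
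and Section~\ref{sec:other} applies the theorem to other groups. The
results of~\cite{bg} on growth, presentations, torsion and subgroup
lattices are neither used nor reproved.

\subsection{Notation}
Groups act on the left, and $g^h$ stands for $hgh^{-1}$.
Representations are complex. For a $G$-set $X$, the action on
$\ell^2(X)$ is $(gf)(x)=f(g^{-1}x)$; when $X=G/Q$ this representation
is written $\rho_{G/Q}$. From representation theory we use only
Schur's lemma, complete reducibility, and their consequence that an
invariant subspace of a finite direct sum of pairwise inequivalent
irreducible representations is the sum of some of them.

\section{Groups Acting on Rooted Trees}\label{sec:trees}
Let $p$ be a prime and $\Sigma=\Z/p\Z$. The vertices of the tree
$\tree$ are the finite words over $\Sigma$, the word $\sigma$ being
joined to the words $\sigma s$ with $s\in\Sigma$. Its $n$th level is
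$\Sigma^n$, and its boundary $\partial\tree$ is the set of infinite
words, or \emph{rays}.

We denote by $\aut_*(\tree)$ the group of those automorphisms $g$ of
the rooted tree $\tree$ such that, for every word $\sigma$, there is a
$k\in\Sigma$ with
\begin{equation}\label{eq:sylow}
  g(\sigma s)=g(\sigma)\,(s+k)\qquad\text{for all }s\in\Sigma.
\end{equation}
It contains the automorphism $a$ that adds $1$ to the first letter of
a word and leaves the others unchanged.

Let $G\le\aut_*(\tree)$. We write $\stab_G(n)$ for the kernel of its
action on $\Sigma^n$, and $H=\stab_G(1)$. Given a ray
$e=e_1e_2\dots$, we write $P=P_e$ for its stabilizer in $G$, and $P_n$
for the stabilizer of $e_1\dots e_n$.

An automorphism $h$ fixing the first level has \emph{coordinates}
$h_i$, defined by $h(i\sigma)=i\,h_i(\sigma)$, and we write
$h=(h_0,\dots,h_{p-1})$. Products are computed coordinatewise, and
$h^a=(h_{p-1},h_0,\dots,h_{p-2})$.

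\begin{defn}
  The group $G\le\aut_*(\tree)$ is \emph{fractal} if it is transitive
  on $\Sigma$ and, for every $i\in\Sigma$, the homomorphism
  $h\mapsto h_i$ maps $H$ onto $G$.

  A fractal group is \emph{separating} if for every $n\ge1$ some
  $h\in H$ has one coordinate inside $\stab_G(n)$ and another one
  outside $\stab_G(n)$.
\end{defn}

\begin{lem}\label{lem:prime}
  Let $G\le\aut_*(\tree)$ be transitive on $\Sigma$, and let
  $(N_i)_{i\in\Sigma}$ be subgroups with $N_i^g=N_{g(i)}$ for all
  $g\in G$. If $N_i\le N_j$ for some $i\neq j$, then all these
  subgroups are equal.
\end{lem}
\begin{proof}
  Set $k=j-i$. As $G$ acts on $\Sigma$ by all the translations,
  conjugation gives $N_i\le N_{i+k}\le N_{i+2k}\le\dots\le
  N_{i+pk}=N_i$. Every index occurs in this chain, because $p$ is
  prime.
\end{proof}

\section{The Five Groups}\label{sec:five}
For $p=2$, the groups $\Gg=\langle a,b,c,d\rangle$ and
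$\Gt=\langle a,\tilde b,\tilde c,\tilde d\rangle$ are defined by the
recursions
\begin{alignat*}{3}
  b&=(a,c),&\qquad c&=(a,d),&\qquad d&=(1,b),\\
  \tilde b&=(a,\tilde c),&\tilde c&=(1,\tilde d),&\tilde d&=(1,\tilde b).
\end{alignat*}
For $p=3$, the groups $\Gamma$, $\Gb$ and $\Gbb$ are
$\langle a,t\rangle$, where
\[t=(a,a^\varepsilon,t)\]
with $\varepsilon=0$, $1$ and $2$ respectively. All five lie in
$\aut_*(\tree)$.

\begin{prop}\label{prop:five}
  The five groups are fractal and separating.
\end{prop}
\begin{proof}
  Let $S$ be the set of generators other than $a$. Then $H$ is
  generated by the conjugates of $S$ under powers of $a$. Conjugation
  by $a$ rotates the coordinates, so the image of $H$ under
  $h\mapsto h_i$ is generated by all the coordinates of all the
  elements of $S$. By the recursions, this is the whole group.

  To see that $\Gg$ is separating, take $b=(a,c)$ for $n=1$, and
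  $d=(1,b)$ for $n\ge2$; note that $b$ moves the word $00$. In $\Gt$
  take $\tilde b$ and $\tilde d$ in the same way. In the ternary
  groups $t^a=(t,a,a^\varepsilon)$, and the element
  \[t\,(t^a)^{-\varepsilon}=(at^{-\varepsilon},\,1,\,ta^{-\varepsilon^2})\]
  serves for all $n\ge1$, because $at^{-\varepsilon}$ moves the first
  level.
\end{proof}

\section{Quasi-Regular Representations}\label{sec:qr}
\begin{thm}\label{thm:main}
  Let $G\le\aut_*(\tree)$ be fractal and separating. Then $G$ is
  transitive on every level. For every ray and every $n\ge0$, the
  representation $\rho_{G/P_n}$ is the direct sum of $1+n(p-1)$
  pairwise inequivalent irreducible representations: the trivial one,
  and $p-1$ of degree $p^i$ for each $i\in\{0,\dots,n-1\}$.
\end{thm}

With Proposition~\ref{prop:five} this gives the announced result.

\begin{cor}[Bartholdi--Grigorchuk]\label{cor:bg}
  Let $n\ge1$. For $\Gg$ and $\Gt$, the representation $\rho_{G/P_n}$
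  has $n+1$ irreducible components, of degrees
  $1,1,2,4,\dots,2^{n-1}$. For $\Gamma$, $\Gb$ and $\Gbb$ it has
  $2n+1$, of degrees $1,1,1,3,3,\dots,3^{n-1},3^{n-1}$. In all cases
  the components are pairwise inequivalent.
\end{cor}
(In the ternary case, the statement in the arXiv version
of~\cite[Section~9.1]{bg} has the misprints $P$ for $P_n$ and $2^i$
for $3^i$. The degrees must add up to $3^n$, and are printed correctly
in~\cite{bg-cras}.)

Let us first name the components. For $n\ge1$ and a $p$th root of
unity $\omega$, set
\[V_{n,\omega}=\big\{f\in\ell^2(\Sigma^n)\bigm|
  f(\sigma\,(s+1))=\omega f(\sigma s)\text{ for all }
  \sigma\in\Sigma^{n-1},\ s\in\Sigma\big\}.\]
These are the eigenspaces of the operator that adds $1$ to the last
letter, and each has dimension $p^{n-1}$. By~\eqref{eq:sylow} the
operator commutes with $G$, so they are $G$-invariant. The functions
in $V_{n,1}$ are those that ignore the last letter, so
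$V_{n,1}\cong\ell^2(\Sigma^{n-1})$. Hence
\begin{equation}\label{eq:dec}
  \ell^2(\Sigma^n)\cong\C\oplus\bigoplus_{m=1}^n\;
  \bigoplus_{\omega\neq1}V_{m,\omega}.
\end{equation}
From now on $\omega\neq1$, so that $\omega$ has order $p$.

\begin{lem}\label{lem:kernel}
  The kernel of the action of $G$ on $V_{n,\omega}$ is $\stab_G(n)$.
\end{lem}
\begin{proof}
  Clearly $\stab_G(n)$ acts trivially. Conversely, for each
  $\sigma\in\Sigma^{n-1}$ the space $V_{n,\omega}$ contains the
  function given by $\sigma s\mapsto\omega^s$ on $\sigma\Sigma$ and by
  $0$ elsewhere. It takes each of its non-zero values only once, so an
  element that fixes it fixes all the words $\sigma s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We show by induction on $n\ge1$ that the $p-1$ representations
  $V_{n,\omega}$ are irreducible and pairwise inequivalent. For $n=1$
  they are the non-trivial characters of $G/H\cong\Z/p\Z$.

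  Assume the claim for $n$, and write
  \[V_{n+1,\omega}=\bigoplus_{i\in\Sigma}U_{i,\omega},\]
  where $U_{i,\omega}$ consists of the functions in $V_{n+1,\omega}$
  supported on $i\Sigma^n$. Erasing the first letter identifies
  $U_{i,\omega}$ with $V_{n,\omega}$, and $h\in H$ then acts as $h_i$.
  Since $h\mapsto h_i$ maps $H$ onto $G$, the $U_{i,\omega}$ are
  irreducible representations of $H$, and those with the same $i$ are
  pairwise inequivalent.

  By Lemma~\ref{lem:kernel}, the kernel of $H$ on $U_{i,\omega}$ is
  \[N_i=\{h\in H\mid h_i\in\stab_G(n)\}.\]
  This is the pointwise stabilizer of $i\Sigma^n$ in $H$, so
  $N_i^g=N_{g(i)}$ for $g\in G$. The $N_i$ are not all equal, since
  $G$ is separating; by Lemma~\ref{lem:prime} they are pairwise
  distinct. Thus all the $U_{i,\omega}$ are pairwise inequivalent
  representations of $H$.

  A non-zero $G$-invariant subspace of $V_{n+1,\omega}$ therefore
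  contains some $U_{i,\omega}$. It then contains all $p$ of them,
  because $gU_{i,\omega}=U_{g(i),\omega}$. So $V_{n+1,\omega}$ is
  irreducible. For different $\omega$ these spaces are already
  inequivalent as representations of $H$, and the induction is
  complete.

  For different $m$ the spaces $V_{m,\omega}$ have different
  dimensions, so the summands of~\eqref{eq:dec} are irreducible and
  pairwise inequivalent. In particular the only $G$-invariant
  functions on $\Sigma^n$ are the constants. Hence $G$ is transitive
  on $\Sigma^n$, and $\ell^2(\Sigma^n)$ is $\rho_{G/P_n}$.
\end{proof}

In the rest of this section $G$ is fractal and separating.

\subsection{Hecke Algebras}
The \emph{Hecke algebra} $\Hecke(G,P_n)$ is the commutant of
$\rho_{G/P_n}$, and $(G,P_n)$ is a \emph{Gelfand pair} if this algebra
is abelian. Schur's lemma turns Theorem~\ref{thm:main} into the
following statement.

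\begin{cor}\label{cor:hecke}
  $\Hecke(G,P_n)\cong\C^{1+n(p-1)}$, and $(G,P_n)$ is a Gelfand pair.
\end{cor}

\subsection{Orbits in $G/P_n$}
The double cosets of $P_n$ correspond to its orbits on $\Sigma^n$. We
now know how many there are, and this determines them.

\begin{cor}\label{cor:orbits}
  The orbits of $P_n$ on $\Sigma^n$ are $\{e_1\dots e_n\}$ and the
  sets $e_1\dots e_k\,s\,\Sigma^{n-k-1}$ with $0\le k<n$ and
  $s\neq e_{k+1}$.
\end{cor}
\begin{proof}
  By~\eqref{eq:sylow}, an element fixing $e_1\dots e_{k+1}$ fixes
  every $e_1\dots e_ks$. The listed sets are therefore
  $P_n$-invariant, and they partition $\Sigma^n$ in $1+n(p-1)$ parts.
  Now $\Hecke(G,P_n)$ consists of the matrices that are constant on
  the $G$-orbits in $\Sigma^n\times\Sigma^n$, so its dimension is the
  number of $P_n$-orbits on $\Sigma^n$. By Corollary~\ref{cor:hecke},
  each part is a single orbit.
\end{proof}

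The orbits of normal subgroups, which are computed in~\cite{bg} for
one subgroup of each group, can be read off as well.

\begin{cor}\label{cor:normal}
  Let $N\neq1$ be a normal subgroup of $G$, and let $k$ be maximal
  with $N\le\stab_G(k)$. For $n\ge k$, the orbits of $N$ on $\Sigma^n$
  are the sets $\sigma\Sigma^{n-k}$ with $\sigma\in\Sigma^k$.
\end{cor}
\begin{proof}
  The $N$-fixed vectors in $V_{m,\omega}$ form a $G$-invariant
  subspace. By Lemma~\ref{lem:kernel} it is the whole space if
  $m\le k$, and is proper, hence zero, if $m>k$. By~\eqref{eq:dec},
  the $N$-invariant functions on $\Sigma^n$ are exactly those that
  depend only on the first $k$ letters.
\end{proof}

\subsection{Profinite Gelfand Pairs}
Let $K$ be the closure of $G$ in $\aut(\tree)$, or the profinite
completion of $G$. It induces on each level the same permutation group
as $G$, so the conclusions of Theorem~\ref{thm:main} and of
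Corollaries~\ref{cor:hecke} and~\ref{cor:orbits} hold for $K$.

By compactness $K$ is transitive on $\partial\tree$, which is thus
$K/\stab_K(e)$. Locally constant functions are dense in
$L^2(\partial\tree)$, taken with the uniform measure, so this space is
the Hilbert sum of $\C$ and of all the $V_{m,\omega}$ with $m\ge1$ and
$\omega\neq1$. No summand is repeated; hence the commutant is abelian,
and $(K,\stab_K(e))$ is a Gelfand pair.

\section{Parabolic Subgroups}\label{sec:parabolic}
We turn to the representation $\rho_{G/P}$ of the discrete group $G$.
In~\cite{bg} its irreducibility is derived from the weak branch
property. For the five groups, Corollary~\ref{cor:normal} makes it
unnecessary to verify that property.

The \emph{rigid stabilizer} $\rist_G(\sigma)$ consists of the elements
of $G$ that fix every word not beginning with $\sigma$. A group that
is transitive on all levels is \emph{weakly branch} if all its rigid
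stabilizers are non-trivial, and \emph{branch} if those of each level
generate a subgroup of finite index. These definitions make sense for
any group of automorphisms of a regular rooted tree, of any degree at
least $2$. Case~(2) below is due to Bartholdi and
Grigorchuk~\cite[Section~9]{bg} (see also~\cite{dg}); we include a
proof for completeness.

\begin{thm}\label{thm:infinite}
  Assume one of the following:
  \begin{enumerate}
  \item $G\le\aut_*(\tree)$ is fractal and separating, and some
    non-trivial element of $H$ has a trivial coordinate;
  \item $G$ is weakly branch.
  \end{enumerate}
  Then $\rho_{G/P_e}$ is irreducible for every ray $e$, and rays in
  different $G$-orbits give inequivalent representations. If $G$ is
  countable, these representations fall in uncountably many
  equivalence classes.
\end{thm}
The five groups satisfy~(1), as is shown by the elements $d$,
$\tilde d$ and $t\,(t^a)^{-\varepsilon}$.

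\begin{proof}
  We claim that the orbit $P_ee'$ is infinite whenever $e'\neq e$.

  Assume~(1). By fractality and induction on the length of a word
  $\sigma$, for every $g\in G$ some element of $G$ fixes $\sigma$ and
  acts as $g$ below it. We may therefore erase the common prefix of
  $e$ and $e'$, and suppose that $e$ begins with $i$ while $e'=je''$,
  with $j\neq i$. The subgroups $L_s=\{h\in H\mid h_s=1\}$ satisfy
  $L_s^g=L_{g(s)}$. They are non-trivial and have trivial
  intersection, so $L_i\not\le L_j$ by Lemma~\ref{lem:prime}. As $L_i$
  is normal in $H$, its image $N=\{h_j\mid h\in L_i\}$ is a
  non-trivial normal subgroup of $G$. By Corollary~\ref{cor:normal}
  the $N$-orbits of the prefixes of $e''$ have unbounded size, so
  $Ne''$ is infinite. Since $L_i\le P_e$, the claim follows.

  Assume~(2), and suppose $P_ee'$ is finite. Choose a prefix $\sigma$
  of $e'$ that is not a prefix of $e$ or of any other ray in $P_ee'$.
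  Then $\rist_G(\sigma)$ lies in $P_e$, and so fixes $e'$. It thus
  fixes a word in $\sigma\Sigma^n$ for every $n$. But it is normal in
  the stabilizer of $\sigma$, which is transitive on $\sigma\Sigma^n$,
  so it fixes all these words and is trivial. This contradiction
  proves the claim.

  We conclude by Mackey's argument~\cite{mackey}. Let $e,e'$ be any
  two rays, and let $T:\ell^2(Ge)\to\ell^2(Ge')$ be a bounded
  intertwining operator. The function $T\delta_e$ is square-summable
  and $P_e$-invariant, so by the claim it vanishes outside $e$. As
  $\delta_e$ is a cyclic vector, $T$ is zero if $Ge\neq Ge'$ and is a
  scalar if $Ge=Ge'$. Finally, a countable group has uncountably many
  orbits on $\partial\tree$.
\end{proof}

Weak maximality already has a short proof in~\cite[Section~3.1]{bg},
which we recall with no claim of improvement.

\begin{prop}
  In a branch group $G$, every parabolic subgroup $P$ has infinite
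  index, and every strictly larger subgroup has finite index.
\end{prop}
\begin{proof}
  We have $[G:P]\ge[G:P_n]=|\Sigma|^n$ for all $n$. An element
  $g\notin P$ moves some prefix $\sigma$ of $e$. The group $P$
  contains the rigid stabilizers of all the other vertices on the
  level of $\sigma$, among them
  $\rist_G(g\sigma)=\rist_G(\sigma)^g$. So $\langle P,g\rangle$
  contains all the rigid stabilizers of that level.
\end{proof}

\section{Some Other Groups}\label{sec:other}
\subsection{GGS Groups}
Let $p$ be odd and $G=\langle a,t\rangle$, where
$t=(a^{\varepsilon_0},\dots,a^{\varepsilon_{p-2}},t)$ and the
$\varepsilon_i\in\{0,\dots,p-1\}$ are not all zero. This group is
fractal, as in Proposition~\ref{prop:five}. If some $\varepsilon_i$
vanishes, let $h=t$; otherwise let
\[h=t^{\varepsilon_0}(t^a)^{-\varepsilon_1}
   =(a^{\varepsilon_0^2}t^{-\varepsilon_1},\,1,\,\dots).\]
In both cases one coordinate of $h$ is trivial and another moves the
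first level, so Theorems~\ref{thm:main} and~\ref{thm:infinite} apply.
In particular the Hecke algebras are commutative. This was suggested
at the end of~\cite{bg}, and first proved by Kionke~\cite{kionke}.

\subsection{Groups on the Binary Tree}
The iterated monodromy group of $z^2+i$ is generated by $a$,
$u=(a,v)$ and $v=(u,1)$. It is fractal as before, and separating: take
$u$ for $n=1$ and $v$ for $n\ge2$.

The Basilica group is generated by $x=(1,y)$ and $y=a\,(1,x)$. Here
$H$ is generated by $x$, $x^y=(y^x,1)$ and $y^2=(x,x)$, so the group
is fractal, and $x$ shows that it is separating. For both groups,
Corollary~\ref{cor:orbits} recovers the two-point homogeneity proved
in~\cite{dd}.

Finally, fractality alone does not suffice in Theorem~\ref{thm:main}.
The group generated by the involutions $a$ and $t=(a,t)$, also
discussed in~\cite{kionke}, is fractal. Being dihedral, it has no
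irreducible representation of degree $4$, so $V_{3,-1}$ is reducible.

\end{document}
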